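\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fldim}{\operatorname{fldim}}
\newcommand{\FLD}{\operatorname{FLD}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\bst}{\mathrm{bst}}

\title[The Smith--Trotter theorem on fractional local dimension]
{A short proof of the Smith--Trotter theorem\\ on fractional local dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smith and Trotter determined the limit, as $n\to\infty$, of the fractional
local dimension of the poset of $1$-element and $d$-element subsets of
$\{1,\dots,n\}$. We give a short, self-contained proof. The lower bound comes
from summing one quadratic inequality over all partial linear extensions, with
no analysis of optimal solutions. The proof gives bounds for each finite $n$
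that agree up to a factor $1-d/n$. It also corrects the definition of one
constant when $d=2,3$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial linear extension} (ple) of a finite poset $P$ is a linear
extension of a subposet. A \emph{fractional local realizer} gives each ple $M$
a weight $w(M)\ge0$ so that, whenever $p\not>q$ in $P$, the ples in which
$p\le q$ have total weight at least $1$. The \emph{load} of an element is the
total weight of the ples containing it. The \emph{fractional local dimension}
$\fldim P$ is the least possible maximum load. Requiring $w\le1$, as in
\cite{ST}, changes nothing, since a larger weight can be lowered to $1$.

For $2\le d<n$, let $P(1,d;n)$ consist of the \emph{points}
$i\in\{1,\dots,n\}$ and the $d$-element \emph{sets} $S$ of points, with $i<S$
when $i\in S$. Its fractional dimension is $d+1$ \cite{BS}, while its local
dimension tends to infinity with $n$ \cite{BPSTT}. Smith and Trotter \cite{ST}
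introduced fractional local dimension and determined
\[
\FLD(d)=\lim_{n\to\infty}\fldim P(1,d;n).
\]
To state their answer, let $\beta\in(0,1)$ solve $(1-\beta)^d=\beta$, and put
\begin{gather*}
r(x)=x-\frac{d\,x^{1+1/d}+(1-x)^{d+1}}{d+1},\qquad
g(x)=\frac{(d+1)r(x)-x}{(d+1)r(x)-x^2},\\
c(x)=2+\frac{(d-1)(x-x^2)}{(d+1)r(x)-x^2}=2+(d-1)\bigl(1-g(x)\bigr).
\end{gather*}
In $[\beta,1)$, let $x_\bal$ solve $r(x)=x^2/2$ and let $x_\bst$ maximize $g$.
Section~\ref{sec:setup} shows that both exist and are unique. Put
\[
c_\bal=c(x_\bal)=x_\bal/r(x_\bal),\qquad c_\bst=c(x_\bst).
\]
The main theorem of \cite{ST} (Theorem 2.1 there) is
$\FLD(d)=\min\{c_\bal,c_\bst\}$. Their Theorem 2.2, stated without proof, says
that the value is $c_\bal$ for $d=2,3$ and $c_\bst$ for $d\ge4$. We prove the
following.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $z=\min\{x_\bal,x_\bst\}$. For every $n>d$,
\[
\Bigl(1-\frac dn\Bigr)c(z)\le\fldim P(1,d;n)\le c(z).
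\]
Hence $\FLD(d)=c(z)=\min\{c(x):\beta\le x\le x_\bal\}$.
\end{theorem}

\begin{proposition}\label{prop:order}
We have $x_\bal<x_\bst$ for $d=2,3$, and $x_\bst<x_\bal$ for $d\ge4$.
Consequently $\FLD(d)=c_\bal$ for $d=2,3$, and
$\FLD(d)=c_\bst=\min\{c_\bal,c_\bst\}$ for $d\ge4$.
\end{proposition}

These are the values asserted in \cite{ST}, for every $d\ge2$. One correction
to their formulation is needed. They state, as a simple calculation, that
$x_\bst<x_\bal$ always holds, but this fails for $d=2,3$. Their formula
$\FLD(d)=\min\{c_\bal,c_\bst\}$ should be read with $g$ maximized over
$[\beta,x_\bal]$, the range in which they take $x_\bst$ to lie. So read, it is
the last sentence of Theorem~\ref{thm:main}. For $d\ge4$ the restriction changes
nothing. For $d=2,3$ the formula is false without it, because the unrestricted
$c_\bst$ is strictly smaller than $c_\bal=\FLD(d)$.

\subsection*{What is new}
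The only previous proof we know is that of \cite{ST}. Its lower bound selects an
optimal solution of a relaxed linear program by four tie-breaking rules,
classifies the extremal ples, passes informally to a continuous limit, and
shifts weight until three types of ple remain.

We replace all of this by one inequality, Lemma~\ref{lem:key}. The new
observation is that the constraints on pairs of points and on pairs of sets,
which the relaxation in \cite{ST} discards, make the problem split into two
one-variable problems. Taylor's formula solves both. The bounds for finite $n$
and the correction above are also new. Theorem~\ref{thm:main} is proved in
Sections~\ref{sec:setup}--\ref{sec:upper}, without numerical computation.
Section~\ref{sec:order} supplies the comparison of $x_\bal$ and $x_\bst$
omitted in \cite{ST}.

Our upper bound is the construction of \cite{ST}, rewritten with random labels
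so that it is valid for each $n$. Bounding a function by a parabola that is
tangent at one point and meets it at an endpoint is a classical device in moment
problems, used for example by Bennett \cite{Be}. Our lower bound amounts to a
dual certificate for a linear program. Lewis \cite{Le} uses such certificates
for the related fractional local $t$-dimension. No result from these papers is
used below.

\section{A region and a parabola}\label{sec:setup}

Put $\kappa=1/(d+1)$. This is the area of the region
\[
K=\{(s,t)\in[0,1]^2: s\le(1-t)^d\}.
\]
For $x,y\in[0,1]$, let $A(x,y)$ be the area of $K\cap([0,x]\times[0,y])$. If
$(x,y)\in K$, then $A(x,y)=xy$. If $x\ge(1-y)^d$, then the strips $s\le x$ and
$t\le y$ together cover $K$, and inclusion--exclusion gives
\begin{equation}\label{eq:split}
A(x,y)=\varphi(x)+\psi(y)-\kappa,\qquad
\varphi(x)=\int_0^x(1-s^{1/d})\,\mathrm ds,\quad
\psi(y)=\int_0^y(1-t)^d\,\mathrm dt.
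\end{equation}
Integrating shows that $r=\varphi+\psi-\kappa$, so $r(x)=A(x,x)$ on $[\beta,1]$.
Thus $r(x)/x^2$ is the fraction of the square $[0,x]^2$ covered by $K$. On
$[\beta,1]$ it decreases strictly from $1$ to $\kappa<1/2$. So $x_\bal$ exists
and is unique, and $r(x)>x^2/2$ exactly when $x<x_\bal$. Moreover,
\begin{equation}\label{eq:half}
(1-x_\bal/2)^d\le x_\bal/2.
\end{equation}
Otherwise, the tangent to the convex curve $s=(1-t)^d$ at $t=x_\bal/2$ would cut
off a part of $[0,x_\bal]^2$ that lies in $K$ and has the centre of the square
in its interior. Such a part is more than half of the square.

\subsection*{The parabola}
For the moment let $z\in[\beta,1)$ be arbitrary. For $f\in\{\varphi,\psi,r\}$
and $t\in[0,1]$, Taylor's formula reads
\begin{equation}\label{eq:taylor}
f(t)=f(z)+f'(z)(t-z)-\Gamma_f(t)(t-z)^2,\qquad
\Gamma_f(t)=-\int_0^1(1-\theta)f''\bigl(z+\theta(t-z)\bigr)\,\mathrm d\theta.
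\end{equation}
Both $-\varphi''(t)=t^{1/d-1}/d$ and $-\psi''(t)=d(1-t)^{d-1}$ are positive and
strictly decreasing on $(0,1)$. Hence \emph{$\Gamma_\varphi$, $\Gamma_\psi$ and
$\Gamma_r=\Gamma_\varphi+\Gamma_\psi$ are positive and strictly decreasing.}

Let $\Pi(t)=Bt-Ct^2$ be the parabola through the origin that is tangent to $r$
at $z$. Then
\begin{equation}\label{eq:parabola}
C=\frac{r(z)-zr'(z)}{z^2},\qquad B=r'(z)+2Cz,\qquad
\Pi(t)-r(t)=\bigl(\Gamma_r(t)-C\bigr)(t-z)^2.
\end{equation}
Define $h$ on $[\beta,1)$ by $r(t)/t=\kappa\bigl(1+(1-t)h(t)\bigr)$. Explicitly,
\begin{equation}\label{eq:h}
h(t)=\frac{d(1-t^{1/d})}{1-t}-\frac{(1-t)^d}{t}.
\end{equation}
We have $g=h/(1+h)$, and $1+h>0$ because $r(t)>\kappa t^2$. So maximizing $g$,
maximizing $h$ and minimizing $c$ are the same problem. Since $\Pi(t)/t$ is the
tangent line to $r(t)/t$ at $z$, evaluating it at $t=1$ gives
\begin{equation}\label{eq:end}
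\Pi(1)-r(1)=\kappa(1-z)^2h'(z),\qquad\text{that is,}\qquad
\Gamma_r(1)-C=\kappa h'(z).
\end{equation}

Suppose $h'(z)=0$. Then $C=\Gamma_r(1)$, so \eqref{eq:parabola} gives
$r(t)<\Pi(t)$ for all $t\in[\beta,1)$ other than $z$. Also
$\Pi(t)/t=\kappa\bigl(1+(1-t)h(z)\bigr)$, so this says that $h(t)<h(z)$. Thus any
zero of $h'$ is the unique maximizer of $h$.

A zero exists. At $z=\beta$ we have $r(\beta)=\beta^2$ and $r'(\beta)=2\beta$,
so $\Pi(t)=t^2$ and $h'(\beta)>0$ by \eqref{eq:end}. By \eqref{eq:h},
$h'(t)\to-(d-1)/(2d)<0$ as $t\to1$. Therefore $x_\bst$ exists and is unique,
with $h'>0$ to its left and $h'<0$ to its right.

\subsection*{The choice of $z$}
From now on $z=\min\{x_\bal,x_\bst\}$. By what we have just shown, $z$ minimizes
$c$ on $[\beta,x_\bal]$. We claim that
\begin{equation}\label{eq:C}
0\le C\le\Gamma_\varphi(1)+\Gamma_\psi(1).
\end{equation}
The upper bound follows from \eqref{eq:end} and $h'(z)\ge0$. If $z=x_\bst$ it is
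an equality, so $C>0$. If $z=x_\bal$, then the AM--GM inequality and
\eqref{eq:half} give
\[
(1-z)^d\cdot\frac{1+dz}2
\le\Bigl(1-\frac{1+dz}{2(d+1)}\Bigr)^{d+1}
\le\Bigl(1-\frac z2\Bigr)^{d+1}
\le\frac{z^{1+1/d}}2,
\]
so $(d+1)z^2C=z^{1+1/d}-(1-z)^d(1+dz)\ge0$. This proves \eqref{eq:C}.

Finally, put $u=(d-1)/\bigl((d+1)r(z)-z^2\bigr)$ and $v=2-uz^2$. Since
$r(z)\ge z^2/2$, we have $u>0$ and $v\ge0$. Substitution gives
\begin{equation}\label{eq:uv}
uz+v=c(z),\qquad uz^2+v=2,\qquad u\,r(z)+v\,r(1)=1.
\end{equation}
If $z=x_\bal$ then $v=0$, and if $z=x_\bst$ then $\Pi(1)=r(1)$. In either case,
\begin{equation}\label{eq:value}
1=u\,\Pi(z)+v\,\Pi(1)=B\,c(z)-2C.
\end{equation}

\section{The lower bound}\label{sec:lower}

\begin{lemma}\label{lem:key}
There are $B_1,B_2,C_1,C_2\ge0$ with $B_1+B_2=B$ and $C_1+C_2=C$ such that
\[
A(x,y)+C_1x^2+C_2y^2\le B_1x+B_2y\qquad\text{for all }x,y\in[0,1].
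\]
\end{lemma}

\begin{proof}
By \eqref{eq:C}, we can write $C=C_1+C_2$ with $0\le C_1\le\Gamma_\varphi(1)$
and $0\le C_2\le\Gamma_\psi(1)$. Put $B_1=\varphi'(z)+2C_1z$ and
$B_2=\psi'(z)+2C_2z$. Since $\Gamma_\varphi$ and $\Gamma_\psi$ decrease,
\eqref{eq:taylor} gives
\begin{align*}
\varphi(x)&\le\varphi(z)+\varphi'(z)(x-z)-C_1(x-z)^2,\\
\psi(y)&\le\psi(z)+\psi'(z)(y-z)-C_2(y-z)^2.
\end{align*}
Add these and subtract $\kappa$. The constant term on the right is
$r(z)-zr'(z)-Cz^2=0$, so the right side is $B_1x+B_2y-C_1x^2-C_2y^2$. By
\eqref{eq:split}, the lemma holds when $x\ge(1-y)^d$.

Every other point is $\lambda$ times a point of the curve $x=(1-y)^d$, for some
$\lambda\in[0,1]$. As $A(x,y)=xy$ on $K$, this scaling multiplies the left side
of the lemma by $\lambda^2$ and the right side by $\lambda$. So the inequality
persists.
\end{proof}

Let $N=\binom nd$. Suppose a ple $M$ contains $x_MN$ sets and $y_Mn$ points, and
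has $\rho_MnN$ pairs $(i,S)$ with $i$ above $S$. A set lying below the $j$th
highest point of $M$ contains none of the $j$ highest points. At most
$\binom{n-j}d\le(1-j/n)^dN$ sets have this property. Hence
\begin{equation}\label{eq:count}
\rho_M\le\frac1n\sum_{j=1}^{y_Mn}\min\{x_M,(1-j/n)^d\}
\le\int_0^{y_M}\min\{x_M,(1-t)^d\}\,\mathrm dt=A(x_M,y_M).
\end{equation}

Now let $w$ be a fractional local realizer with maximum load $\mu$. Summing over
all ples $M$, we have
\[
\sum w(M)x_M,\ \sum w(M)y_M\le\mu,\qquad
\sum w(M)x_M^2,\ \sum w(M)y_M^2\ge2,\qquad
\sum w(M)\rho_M\ge1-\frac dn.
\]
Indeed, the first two sums are the average loads of a set and of a point. The
third is the average, over ordered pairs of sets, of the weight of the ples
containing both. This weight is at least $2$ for distinct sets, since they are
incomparable, and therefore also for equal sets. The fourth sum is the same
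average for points. The last bound holds because a fraction $1-d/n$ of the pairs
$(i,S)$ are incomparable.

Apply Lemma~\ref{lem:key} to \eqref{eq:count}, multiply by $w(M)$ and sum. This
gives
\[
1-\frac dn+2C\le B\mu.
\]
By \eqref{eq:value}, $B=(1+2C)/c(z)$. Since $C\ge0$, we conclude that
$\mu\ge(1-d/n)\,c(z)$.

\section{The upper bound}\label{sec:upper}

For $x\in[\beta,1]$, define a random ple $M_x$ as follows. Give the points
independent uniform labels $t_i\in[0,1]$, and give each set the label
$t_S=\min_{i\in S}t_i$. Order the elements so that smaller labels are higher.
Among elements with the same label, put the point lowest and order the sets
uniformly at random. This is a linear extension. Put $a=1-x^{1/d}$, and note
that $a\le x$. Keep the points with $t_i\le x$ and the sets with $t_S\ge a$.
Each element is kept with probability $x$. There are three kinds of pairs.

\begin{itemize}
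\item Two distinct points are both kept with probability $x^2$. Two distinct
sets $S,S'$ are both kept with probability $(1-a)^{|S\cup S'|}\ge x^2$. By
symmetry, each order of such a pair occurs in $M_x$ with probability at least
$x^2/2$.

\item If $i\notin S$, then $\bigl((1-t_S)^d,t_i\bigr)$ is uniform on $[0,1]^2$.
Both elements are kept when it lies in $[0,x]^2$, and $i$ is above $S$ when it
lies in $K$. So in $M_x$ we have $i>S$ with probability $r(x)$, and $i<S$ with
probability $x^2-r(x)$.

\item If $i\in S$, then $i<S$ in $M_x$ with probability
$(x-a)(1-a)^{d-1}\ge(x-a)x\ge x^2-r(x)$. The last step uses
$r(x)\ge A(x,a)=xa$.
\end{itemize}

Let $w(M)=u\Pr(M_z=M)+v\Pr(M_1=M)$. By \eqref{eq:uv}, every element has load
$uz+v=c(z)\ge2$. Every required order of two distinct elements receives weight
at least one of
\[
\frac{uz^2+v}2,\qquad u\,r(z)+v\,r(1),\qquad
u\bigl(z^2-r(z)\bigr)+v\bigl(1-r(1)\bigr),
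\]
and all three equal $1$. So $w$ is a fractional local realizer, and
Theorem~\ref{thm:main} is proved.\qed

\section{Comparing the two constants}\label{sec:order}

We prove Proposition~\ref{prop:order}. By Section~\ref{sec:setup}, $r(x)-x^2/2$
has the sign of $x_\bal-x$, and $h'(x)$ has the sign of $x_\bst-x$.
Differentiating \eqref{eq:h} gives
\begin{equation}\label{eq:hprime}
xh'(x)=\frac{(1-x)^{d-1}\bigl(1+(d-1)x\bigr)}{x}-\frac{F(x)}{(1-x)^2},\qquad
F(x)=x^{1/d}\bigl(1+(d-1)x\bigr)-dx.
\end{equation}
For $d\le4$, one test point separates $x_\bal$ from $x_\bst$. The values in the
table are rational, and are shown rounded to four places.
\[
\begin{array}{c|c|c|c|c}
d&x&r(x)-x^2/2&xh'(x)&\text{conclusion}\\ \hline
2&0.9^2 &-0.0063&+0.1753&x_\bal<x<x_\bst\\
3&0.88^3&-0.0031&+0.0071&x_\bal<x<x_\bst\\
4&0.87^4&+0.0072&-0.0341&x_\bst<x<x_\bal
\end{array}
\]
Now let $d\ge5$ and $x=x_\bal$. We show that $h'(x)<0$ by comparing both
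fractions in \eqref{eq:hprime} with $2/5$.

\smallskip
\emph{First, $x\ge4/(d+3)$.} This is clear if $x\ge1/2$, so suppose $x<1/2$. The
equation $r(x)=x^2/2$ reads
\[
\frac{(d+1)x}2=1+d(1-x^{1/d})-\frac{(1-x)^{d+1}}x.
\]
By \eqref{eq:half}, $(1-x)^d\le(1-x/2)^{2d}\le x^2/4$, so the last fraction is
at most $x(1-x)/4\le1/16$. Also
\[
d(1-x^{1/d})=\int_x^1t^{1/d-1}\,\mathrm dt\ge2(1-\sqrt x)
=1-x+(1-\sqrt x)^2>1-x+\tfrac1{16}.
\]
Hence $(d+1)x/2>2-x$, as required.

\smallskip
\emph{The first fraction in \eqref{eq:hprime} is less than $2/5$.} By
\eqref{eq:half} it is at most $Q(x)/2$, where
\[
Q(y)=\frac{(1-y)^{d-1}\bigl(1+(d-1)y\bigr)}{(1-y/2)^d},\qquad
\frac{Q'(y)}{Q(y)}=\frac{d(1-dy)}{(1-y)(2-y)\bigl(1+(d-1)y\bigr)}.
\]
As $Q$ decreases on $[1/d,1)$,
\[
Q(x)\le Q\Bigl(\frac4{d+3}\Bigr)=\frac{5d-1}{d-1}\Bigl(\frac{d-1}{d+1}\Bigr)^d.
\]
This equals $64/81$ for $d=5$ and is at most $\frac{29}5e^{-2}$ for $d\ge6$.
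Both numbers are less than $4/5$.

\smallskip
\emph{The second fraction in \eqref{eq:hprime} is at least $2/5$.} We have
$F(1)=F'(1)=0$ and
\[
F''(y)=\frac{d-1}d\cdot\frac{(d+1)y-1}{d\,y^{2-1/d}}.
\]
The concave function $(d+1)y-1-d\,y^{2-1/d}$ vanishes at $y=1$. At $y=2/d$ it
equals $\bigl(d+2-4(d/2)^{1/d}\bigr)/d$, which is positive because
$(d/2)^{1/d}<3/2$. So $F''\ge(d-1)/d\ge4/5$ on $[2/d,1]$. This interval contains
$x$, and therefore $F(x)\ge\frac25(1-x)^2$.

\smallskip
Thus $h'(x_\bal)<0$, and so $x_\bst<x_\bal$. The stated values of $\FLD(d)$ now
follow from Theorem~\ref{thm:main}.\qed

\end{document}
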